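\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\proofend}{\hfill$\Box$\bigskip}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}\newcommand{\PP}{\mathbb{P}}
\newcommand{\bx}{\boldsymbol{x}}\newcommand{\bw}{\boldsymbol{w}}
\DeclareMathOperator{\val}{val}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\mt}{mult}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Enumeration of curves of any degree and genus\\ with up to three cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give explicit tropical formulas for the number of plane curves of any degree and genus that have nodes and two or three cusps and pass through the appropriate number of general points. We do the same for two cusps on the quadric. The main tool is a correspondence theorem for curves with one cusp and prescribed tangency to the boundary of an arbitrary toric surface, in which every multiplicity is given in closed form.
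\end{abstract}

\section*{Introduction}

Mikhalkin's theorem \cite{M} counts nodal curves on a toric surface by means of tropical curves. Ganor and Shustin \cite{GS} extended it to curves with nodes and one cusp. They found five kinds of cuspidal tropical fragments, gave formulas for the weights of three of them, and showed that these three suffice for h-transverse polygons. The weights of the other two, a flat cycle and an elliptic vertex, were determined only in part.

We strengthen this result in two directions:
\begin{itemize}
\item Theorem \ref{tA} gives all multiplicities in closed form, for every polygon, and allows tangency to the toric boundary.
\item Theorem \ref{tB} counts curves with \emph{two} and \emph{three} cusps, without restriction on the degree or the genus.
\end{itemize}

The degree of a curve in the torus is the list $\Delta$ of the vanishing orders of the two coordinates at its punctures. A vector of lattice length $w$ means contact of order $w$ with the boundary. A tropical curve is called reduced if it is immersed in the plane. To a tropical curve $\Gamma$ fixed by point constraints we attach a determinant $m(\Gamma)$ (Section \ref{sec-trop}). For trivalent $\Gamma$ it is the product of the Mikhalkin multiplicities $\mu_V$ of the vertices.

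\begin{theorem}\label{tA}
Let $\Delta$ consist of $r$ nonzero vectors of $\Z^2$ that have zero sum and span $\R^2$, at least three of them primitive. Let $g\ge0$, and let $\bw$ be a general configuration of $r+g-2$ points of the torus over the Puiseux series, lying over a generic configuration $\bx\subset\R^2$. The reduced tropical limit of a cuspidal curve of degree $\Delta$ and genus $g$ through $\bw$ is a curve $\Gamma$ of degree $\Delta$ through $\bx$ of one of the two kinds below. Each such $\Gamma$ is the reduced limit of exactly $m(\Gamma)c(\Gamma)$ of these curves.
\begin{enumerate}
\item[(i)] $\Gamma$ has genus $g$ and is trivalent except for one four-valent vertex. Here $c(\Gamma)=1$ if no two edges at this vertex are opposite, and $c(\Gamma)=0$ if there are two opposite pairs. If there is one opposite pair, with weights $w>w'$, then
$$c(\Gamma)=\begin{cases}2-w'/w&\text{if the heavier edge is bounded},\\ \max\{0,\,2-w/w'\}&\text{if only the lighter edge is bounded},\\ 0&\text{if neither is bounded}.\end{cases}$$
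\item[(ii)] $\Gamma$ has genus $g-1$ and is trivalent. Here
\begin{equation}\label{ec}
c(\Gamma)=\sum_V\frac{(\mu_V-1)(\mu_V-3)}8+\sum_{e=[V,V']}\frac{(w_e^2-1)(\mu_V+\mu_{V'}-w_e)}{12w_e}+\sum_{e=[V,\infty)}\eta(w_e,\mu_V).
\end{equation}
The sums run over vertices, bounded edges and ends, $w_e$ is the weight of $e$, and
$$\eta(w,\mu)=\frac{w-1}2-\frac{\mu(w^2-1)}{8w}\quad(w\text{ odd}),\qquad\eta(w,\mu)=\frac{4w-3-\mu w}8\quad(w\text{ even}).$$
\end{enumerate}
\end{theorem}

In the setting of \cite{GS} all vectors of $\Delta$ are primitive. The hypothesis then holds for every polygon, and the last sum in (\ref{ec}) vanishes.

Let $N_{d,g}(k)$ be the number of reduced plane curves of degree $d$ with $k$ ordinary cusps and $\binom{d-1}2-g-k$ nodes that pass through $3d+g-1-k$ general points. Reducible curves are included. The numbers of irreducible ones are obtained, as usual, from the logarithm of $1+\sum N_{d,g}(k)z^du^{g-1}s^k/(3d+g-1-k)!$.

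For a list $\Theta$ of lattice vectors, Definition \ref{dbr} introduces numbers $\langle\Theta;Q\rangle^k_g$, $k=0,1$. Each is an explicit finite sum over tropical curves whose Newton polygon is the triangle of degree $d$, cut at one corner according to $\Theta$. The multiplicities are Mikhalkin's for $k=0$ and those of Theorem \ref{tA} for $k=1$.

\begin{theorem}\label{tB}
For all $d$ and $g$, one has $2N_{d,g}(2)=\langle(2,3)\rangle^1_g$ and
\begin{align*}
36N_{d,g}(3)={}&\big\langle(2,3);\,52\beta-(18d+18g-16)\alpha\big\rangle^1_g-3\Big(\tbinom{d-1}2-g-1\Big)\langle(2,3)\rangle^1_{g-1}\\
&+3\langle(2,2),(0,3)\rangle^1_g+9\langle(2,2),(1,2)\rangle^1_g-2\langle(1,2),(1,2)\rangle^1_{g-1}\\
&-4\langle(2,4)\rangle^1_g+44\langle(3,4)\rangle^0_g-20\langle\ell,(1,2)\rangle^1_g-24\langle\ell,(1,3)\rangle^0_g\ .
\end{align*}
Curves of any bidegree and genus on $\PP^1\times\PP^1$ with two cusps are counted by formula (\ref{equad}).
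\end{theorem}

Our proof of Theorem \ref{tA} does not construct the cuspidal curves. They are the zeros of a resultant on the one-parameter family of all curves through $\bw$, and we read off the number of zeros over $\Gamma$ from the nodal tropical curves near $\Gamma$. Since the result is known for each $\Gamma$ separately, it determines the equivariant class of the cuspidal family. A second cusp is then handled by localization on the flag variety. A third cusp is exchanged, by a relation between divisors, for an inflectional tangent through the second one, which fits into the same flag.

The full problem is to count curves with any number of cusps on any toric surface, and we do not solve it. Localization needs a homogeneous surface, and the flag has no room for a further condition.

Curves with a fixed collection of singularities and large degree are counted by Kazarian's universal polynomials \cite{Ka}; see also Kerner \cite{Ke} for two singular points, where the problem is likewise lifted to flags. Formulas with an unbounded number of nodes and one cusp were obtained in \cite{P,Ko,BDMP} for rational curves, and positive genus is considered in \cite{R,Va}. The rational case of \cite{GS} was recently applied in \cite{CDM}. We know of no earlier explicit formula for two or more cusps that is valid for all $d$ and $g$. Several of our tools have antecedents. Relations between divisors on Severi varieties go back to Diaz and Harris \cite{DH}. One-parameter families were tropicalized by Christ, He and Tyomkin \cite{CHT}. The length of a cycle serves as a tropical $j$-invariant in \cite{KM}. Lemma \ref{leq} is a tropical form of a sum over chains of fixed points, as in Knutson \cite{Kn}.

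Section \ref{sec1} describes the tropical limits. Section \ref{sec2} proves Theorem \ref{tA}. Sections \ref{sec3} and \ref{sec4} treat two and three cusps, respectively. The Appendix checks the formulas on quartics.

\section{Tropical curves and tropical limits}\label{sec1}

\subsection{Definitions and notation}

Let $\K$ be the field of complex Puiseux series, with $\val t=1$. In Sections \ref{sec1} and \ref{sec2}, the data $\Delta=(v_1,\dots,v_r)$, $g$, $\bx$, $\bw$ are as in Theorem \ref{tA}, and $n=r+g-2$. The \emph{weight} of a lattice vector is its lattice length. An automorphism of $\Z^2$ makes any given vector vertical, and we use this without comment.

A \emph{curve of degree $\Delta$ and genus $g$} is a smooth connected projective curve $C$ of genus $g$ with distinct points $p_1,\dots,p_r$ and invertible functions $x,y$ on their complement. We require that $(\ord_{p_i}x,\ord_{p_i}y)=v_i$ and that $(x,y)$ is birational onto its image. The forms $\omega_1=dx/x$ and $\omega_2=dy/y$ are sections of $\omega=\omega_C(\sum p_i)$. A \emph{cusp} is a common zero of these sections. In Sections \ref{sec1} and \ref{sec2} we label the punctures and the tropical ends; this does not affect the multiplicities.

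\begin{lemma}\label{ldef}
The curves of degree $\Delta$ and genus $g$ form a family of pure dimension $r+g-1$.
\begin{enumerate}
\item[(i)] A general member has no cusps, and its branches are pairwise transversal. At the vertical punctures $x$ is a local coordinate and takes distinct values.
\item[(ii)] The cuspidal members form a divisor. At its general point there is one simple cusp, and the resultant of $\omega_1,\omega_2$ vanishes to first order.
\item[(iii)] Let $r\ge5$, $v_1=(0,w_1)$, $v_2=(0,w_2)$ with $w_i>0$. Then $x(p_1)=x(p_2)$ defines a reduced divisor. On each of its components, the derivatives $dx/d(y^{1/w_i})$ at $p_1,p_2$ are generically nonzero and have nonconstant ratio.
\end{enumerate}
\end{lemma}

{\bf Proof.} Deformations are governed by the cokernel $N$ of $T_C(-\sum p_i)\to{\mathcal O}_C^2$. We have $\chi(N)=r+g-1$ and $N/\text{torsion}=\omega(-Z)$, where $Z$ is the divisor of cusps. The dimension of a family of birational maps is at most $h^0(\omega(-Z))$ at its general point \cite[Section 2]{CH}, and this is at most $r+g-1-\min\{2,\deg Z\}$. Moreover, $H^1(N(-D))=0$ for an effective divisor $D$ with $\deg D+\deg Z<r$. In that case the family is smooth and the jets along $D$ vary freely. Take $\deg D=2$ for (i), $D=Z$ for (ii), and $D=p_1+p_2$, then $D=2p_1+2p_2$, for (iii). \proofend

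For a map through $n$ general points, birationality is automatic. Indeed, the image must have at least $r-1$ punctures. A multiple cover would thus be totally ramified at $r-2$ of the points $p_i$, leaving at most two primitive vectors.

\subsection{Plane tropical curves}\label{sec-trop}

{\bf(1)} A \emph{tropical curve} is a connected metric graph $\Gamma$, with genera at the vertices, and a balanced map $h:\Gamma\to\R^2$ that has an integral slope $v_e$ on each edge. We write $\ell_e$ for the length of $e$, with $\ell_e=\infty$ for an end. The degree is the list of slopes of the ends. The genus is $b_1(\Gamma)$ plus the genera of the vertices. An edge is \emph{contracted} if $v_e=0$. A vertex is \emph{flat} if its slopes do not span $\R^2$. For a trivalent vertex, $\mu_V=|v_e\wedge v_{e'}|$ for any two of its edges. The curve is \emph{stable} if its vertices of genus zero are at least trivalent. It is \emph{reduced} if, in addition, $h$ is an immersion and all vertices have genus zero.

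The \emph{moment} of an edge $e$ is the constant value of $v_e\wedge h$ on $e$. Suppose that $\Gamma$ passes through some points, each assigned to an edge. Consider the following linear forms in the positions $h(V)$ of the vertices:
\begin{equation}\label{eforms}
v_e\wedge\big(h(V)-h(V')\big)\ \text{ for all bounded }e=[V,V'],\quad\text{and the moments of the assigned edges}.
\end{equation}
If there are as many forms as unknowns, $m(\Gamma)$ is the absolute value of their determinant.

We use the nodal correspondence theorem in the following form (\cite{M}; see \cite{NS,Ty} for arbitrary weights of the ends). \emph{A reduced trivalent curve $\Gamma$ of genus $g$ with $r$ ends through $r+g-1$ generic points is the tropical limit of exactly $m(\Gamma)=\prod_V\mu_V$ curves through general lifts of these points.}

\begin{lemma}\label{ldim}
Consider a combinatorial type of reduced curves with $r'$ ends and genus $g'$, and put $k=\sum_V(\text{valency}(V)-3)$. Its dimension is $r'+g'-1-k$ if $k\le2$, and at most $r'+g'-3$ if $k\ge3$.
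\end{lemma}

{\bf Proof.} The dimension is $r'+g'-1-k+\sigma$, where $\sigma$ counts the dependencies among the equations that close the cycles. A dependency is a collection of numbers $c_e$, zero on the ends, with $\sum c_ev_e=0$ at each vertex.

Sweep the plane by a generic line. At each vertex, the $c_e$ on the outgoing edges are determined by the earlier ones up to as many parameters as the number of these edges minus their rank. Do the same in the opposite direction and add. The two ranks at a vertex add up to at least $3$, so $2\sigma\le k$. This settles the case $k\ge3$.

If $\sigma>0$, take the convex hull of the edges with $c_e\ne0$. At an extreme point at least three such edges meet, because $h$ is an immersion. They lie in an open half-plane, so the vertex is at least four-valent. The hull is therefore two-dimensional, and $k\ge3$. \proofend

{\bf(2)} The \emph{tropical limit} of a curve over $\K$ is the dual graph of the stable reduction of $(C,p_1,\dots,p_r)$, with $h=(\val x,\val y)$. Following \cite[Section 1.2]{GS}, we pass from a stable curve $\Gamma$ to a reduced curve $\Gamma_{red}$. First we collapse the contracted edges and forget the genera. Then, as long as two edges leave a vertex in the same direction, we \emph{fold} them: we glue them along the shorter image and add their slopes. Bivalent vertices are erased. To \emph{double} a segment or a ray means to replace it by two edges with the same image, whose weights add up to the original one.

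\begin{lemma}\label{ltypes}
Let $\Gamma$ be a stable curve of degree $\Delta$ and genus $g$ through $\bx$. Then one of the following holds.
\begin{enumerate}
\item[(I)] $\Gamma$ is reduced and trivalent.
\item[(II)] $\Gamma_{red}$ is as in Theorem \ref{tA}(i), and $\Gamma$ differs from it in at most one of two ways. A vertex with two opposite pairs may be replaced by a contracted edge separating the pairs. If there is one opposite pair, the lighter edge may be detached from the vertex and continued alongside the heavier one, which it joins either at a flat trivalent vertex or at the other endpoint.
\item[(III)] $\Gamma_{red}$ is as in Theorem \ref{tA}(ii). One obtains $\Gamma$ either by replacing a point with a contracted connected subgraph of genus one (possibly a single vertex), or by doubling a compact segment of an edge.
\item[(IV)] $\Gamma_{red}$ is trivalent of genus $g$ with $r-1$ ends, and $\Gamma$ is obtained by doubling a ray in one end.
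\end{enumerate}
\end{lemma}

{\bf Proof.} Lemma \ref{ldim}, applied to $\Gamma_{red}$, gives $(r-r')+(g-g')+k\le1$. This leaves the four stated possibilities for $\Gamma_{red}$. We recover $\Gamma$ by undoing the reduction.

A fold either merges two ends, or merges two edges with the same endpoints, or preserves both $b_1$ and the number of ends. A fold of the third kind stops at a vertex whose remaining edges fall into two nonempty groups. The slopes in each group add up to a positive multiple of the direction of the fold, and one group has at least two edges. Thus this vertex either has valency at least five, or is four-valent with an opposite pair of unequal weights.

Such a vertex occurs in $\Gamma_{red}$ only in case (II). Undoing the fold there gives the curves described, and they have no such vertex. In cases (III) and (IV), a fold of the second or first kind, respectively, must be the last one. Undoing it creates only flat trivalent vertices and four-valent vertices without opposite edges, so it is the only fold.

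Finally, a contracted tree with an edge and no genus has two leaves, each carrying a balanced set of at least two other edges. It can only produce a four-valent vertex with two opposite pairs. A contracted subgraph of positive genus lowers $g'$, so it occurs only in case (III), and then there are no folds. \proofend

In particular, a curve as in Theorem \ref{tA}(ii) meets itself only in transversal crossings of edges. Otherwise we could identify a vertex with another point and obtain a curve that is not on the list.

\section{Correspondence between cuspidal algebraic and tropical curves}\label{sec2}

\subsection{The one-parameter family}

Let $B$ be the smooth completion of the family of curves of degree $\Delta$ and genus $g$ through $\bw$. We call the added points \emph{special}. We pass to finite covers of $B$ when necessary and divide by their degrees. Choose a regular semistable model of $B$ over which the family extends to a family of stable pointed curves, and in which the special points give disjoint sections. Let $S$ be the dual graph of the central fiber, with an infinite leg for each special point. Each $s\in S$ has a tropical curve $\Gamma_s$ through $\bx$, whose lengths and vertex positions are linear along the edges and legs of $S$ (cf. \cite{CHT}).

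A rational section $f$ of a line bundle $L$ on the model defines a function $\val f$ on $S$. Intersecting the divisor of $f$ with a component $Y$ of the central fiber gives
\begin{equation}\label{ePL}
\deg L|_Y=z_Y(f)+(\text{sum of the outgoing slopes of }\val f\text{ at }Y).
\end{equation}
Here $z_Y(f)$ counts the zeros minus the poles at the non-special points that specialize to $Y$.

The resultant $\Res$ of $\omega_1,\omega_2$ is a section of the Deligne pairing $\langle\omega,\omega\rangle$, whose class is $\kappa=\kappa_1$. It vanishes exactly where the two forms have a common zero. Put $o=\val\Res$. On the component of a non-flat trivalent vertex of genus zero, $\omega_1,\omega_2$ form a basis of $H^0(\omega)$ and have no common zero. Hence curves of type I carry no cusps, and $o=0$ on them.

Let $\Gamma$ be one of the finitely many reduced curves in cases (II)--(IV), and put $S_\Gamma=\{s:(\Gamma_s)_{red}=\Gamma\}$. By Lemma \ref{ltypes}, this is a closed subgraph, and the edges and legs that leave it carry curves of type I. For a function $u$, let $\partial u$ be the sum of its outgoing slopes along these and along the legs contained in $S_\Gamma$. By (\ref{ePL}) and Lemma \ref{ldef}(ii), the number of cuspidal curves over $\Gamma$ is
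\begin{equation}\label{ecount}
\nu(\Gamma)=\sum_{Y\in S_\Gamma}\deg\kappa|_Y-\partial o\ .
\end{equation}

\begin{lemma}\label{lweight}
Let $\mathcal R$ be a germ of a one-parameter family of curves of type I through $\bx$, and $u$ a linear form in the vertex positions. The sum of the absolute slopes of $u$ along the edges and legs of $S$ that cover $\mathcal R$ is the absolute determinant of the forms (\ref{eforms}) together with $u$. If $u$ is the moment of a moving edge, this equals $\prod\mu_V$.
\end{lemma}

{\bf Proof.} Both sides are proportional to the rate of change of $u$ on $\mathcal R$. So we may take for $u$ the moment of a moving edge $e$, say of slope $(0,w)$. Choose a general point $(x_0,y_0)$ over the strip swept by $e$. Each curve has $w$ points with $y=y_0$ over $e$. The product of $x/x_0-1$ over them is an analytic function on an annulus of $B$, with valuation $w\min\{0,\val x-\val x_0\}$. Its number of zeros is therefore the absolute slope of $u$. The zeros are the curves through $(x_0,y_0)$, and the nodal correspondence theorem counts them. \proofend

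\begin{lemma}\label{lflat}
Let all vertices of a tropical limit be trivalent of genus zero, with no contracted edges and exactly one flat vertex. Suppose that the minimum of the three lengths at the flat vertex is attained once. Then $o$ equals this minimum, and the curve has no cusp.
\end{lemma}

{\bf Proof.} Let the three edges be vertical, with $\val x=0$ on them. The part of the curve over their open union is a projective line minus three discs of radii $|t^{\ell_i}|$. Their centers $a_i$ have distinct reductions. On this part
$$x=c+\sum_{i=1}^3\sum_{j\ge1}c_{ij}\Big(\frac{t^{\ell_i}}{z-a_i}\Big)^j,\qquad\val c_{ij}\ge0,$$
with no terms for an end. For a bounded edge, $\val c_{i1}=0$, since on the neighboring component $x$ is a power of a coordinate, unramified at the node. The zero of $\omega_2$ on the flat component lies away from the $a_i$, so $dx$ has valuation $\min\ell_i$ there. The other components contribute units to $\Res$. \proofend

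In case (IV) there are no cusps. If the curve has a flat vertex, Lemma \ref{lflat} applies. Otherwise there is a four-valent vertex with two vertical edges. On its component $\omega_1$ vanishes only at these two punctures, where $\omega_2$ has nonzero residues.

\subsection{Multiplicity of a curve with a four-valent vertex}

Let $\Gamma$ be as in Theorem \ref{tA}(i). Suppose first that there are two opposite pairs. On the four-valent component the forms have no common zero, by the argument just given. If the vertex is replaced by a contracted edge, the only common zero is the corresponding node. The map to the torus is an embedding near this node, so the nearby curves are immersed. Thus $\nu(\Gamma)=0$.

In the other cases, $\deg\kappa|_Y=0$ if $\Gamma_Y$ is trivalent. If $\Gamma_Y$ has a four-valent vertex, $\deg\kappa|_Y$ is the degree of the map $Y\to\overline M_{0,4}$. Compute this degree over a boundary point that gives a resolution of type I, and apply Lemma \ref{lweight} to the length of the new edge. This length and the form (\ref{eforms}) of that edge are coordinates of determinant $\pm1$ on the difference of its endpoints. Hence each curve $\Gamma_0$ in Lemma \ref{ltypes}(II) that has a four-valent vertex contributes $m(\Gamma_0)$ to the sum in (\ref{ecount}). If there is no opposite pair, we obtain $\nu(\Gamma)=m(\Gamma)$.

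Let there be one opposite pair, with weights $w>w'$. If the heavier edge is bounded, then $S_\Gamma$ has no legs and $\partial o=0$. Besides $\Gamma$, there is one more curve $\Gamma_0$, in which the lighter edge reaches the other endpoint of the heavier one. The forms (\ref{eforms}) of the two edges impose the same conditions as before, but the weight $w$ has become $w-w'$. If a point of $\bx$ lies on the doubled part, its two assignments have moments adding up to the original moment. Therefore
$$\nu(\Gamma)=m(\Gamma)\Big(1+\frac{w-w'}w\Big).$$

If the heavier edge is an end, the flat vertex escapes to infinity along the legs of $S_\Gamma$. Let $\ell$ be the length of its edge of weight $w-w'$. The slopes of $\ell$ at the points with $\Gamma_Y=\Gamma$ add up to $m(\Gamma)$, again the degree over $\overline M_{0,4}$. At the other vertices of $S_\Gamma$ the stable curve is constant along $Y$, so the outgoing slopes of $\ell$ add up to zero by (\ref{ePL}). Hence its slopes along the legs add up to $m(\Gamma)$. If the lighter edge is bounded, its length grows $(w-w')/w'$ times as fast as $\ell$, and Lemma \ref{lflat} gives $\partial o=m(\Gamma)\min\{1,(w-w')/w'\}$. If it is an end, $\partial o=m(\Gamma)$. This proves Theorem \ref{tA}(i).

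\subsection{Multiplicity of a trivalent curve}

Let $\Gamma$ be as in Theorem \ref{tA}(ii).

\smallskip{\it Step 1: The class $\kappa$ in terms of slopes.} For $s$ in or near $S_\Gamma$, the curve $\Gamma_s$ has a distinguished cycle, the one inserted into $\Gamma$. It may shrink to a vertex of genus one. Choose rational covectors $a_i$ with $\langle a_i,v_i\rangle=1$, let $V_i$ be the vertex of the $i$-th end, and put
$$\varphi=\sum_i\langle a_i,h(V_i)\rangle-\sum_{e\text{ bounded, not in the cycle}}\ell_e\ .$$
We claim that
\begin{equation}\label{ephi}\nu(\Gamma)=\partial(\varphi-o).\end{equation}

We use Mumford's relation $\kappa=12\lambda-\delta+\sum\psi_i$ \cite[Chapter XIII]{ACG} and formula (\ref{ePL}). The canonical section of $\delta$ has valuation $\sum\ell_e$, summed over all bounded edges. For $k$ such that $ka_i$ is integral, the leading coefficient at $p_i$ of the monomial with exponent $ka_i$ is a section of $k\psi_i$. It is invertible at non-special points and has valuation $k\langle a_i,h(V_i)\rangle$.

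Over a component $Y\in S_\Gamma$, the components belonging to the cycle form a family of stable pointed curves of genus one, and all other components are rational. So $\deg\lambda|_Y$ may be computed from this family. In genus one, $12\lambda$ is the class of the divisor of nonseparating nodes. Hence $12\deg\lambda|_Y$ is the sum of the outgoing slopes of the length of the cycle. Substituting in (\ref{ecount}) gives (\ref{ephi}).

\smallskip{\it Step 2: Edges that leave $S_\Gamma$.} A limit of curves of type I has no contracted edges. It has no flat vertex either: a subgraph whose outgoing edges are all vertical lies in a vertical line, by the maximum principle. Thus the limit is $\Gamma$ with one vertex of genus one, or with one whole bounded edge doubled.

In the first case a vertex $V$ opens into a triangle. Such resolutions correspond to the interior lattice points $q$ of the triangle dual to $V$. Let $q$ divide it into triangles of lattice areas $\mu_1,\mu_2,\mu_3$. Parameterize the resolution by the shift $s$ of the coefficient at $q$ of the tropical polynomial. The moments of the new edges change at unit rate. By Lemma \ref{lweight}, the total slope of $s$ is $m(\Gamma)\mu_1\mu_2\mu_3/\mu_V$. The three old edges are shortened by $s/\mu_i$, so $\varphi$ grows by $s\sum1/\mu_i$. The contribution of $V$ to $\nu(\Gamma)/m(\Gamma)$ is therefore
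\begin{equation}\label{e1}
A_V=\sum_q\frac{\mu_1\mu_2+\mu_2\mu_3+\mu_3\mu_1}{\mu_V}\ .
\end{equation}

In the second case an edge $e=[V,V']$ of weight $w$ separates into a left and a right edge, of weights $w_1+w_2=w$. Put $a=\mu_V/w$ and $a'=\mu_{V'}/w$. The four new vertices have multiplicities $aw_1,aw_2,a'w_1,a'w_2$. As before, the total slope of $s$ is $\Pi=m(\Gamma)aa'w_1^2w_2^2/w^2$, and $\varphi$ grows by $s(1/a+1/a')w/(w_1w_2)$. The contribution of $e$ is
\begin{equation}\label{e2}
\sum_{w_1+w_2=w}\frac{(a+a')w_1w_2}w=\frac{(\mu_V+\mu_{V'})(w^2-1)}{6w}\ .
\end{equation}
The result is the same if $e$ carries a point of $\bx$. Indeed, the two new moments are $w_1M/w+s$ and $w_2M/w-s$, where $M$ is the moment of $e$. Fixing the first or the second gives two families. On them, $s$ has total slopes $\Pi w_1/w$ and $\Pi w_2/w$, and $M$ has total slopes $-\Pi$ and $\Pi$. Since $\varphi$ is the same affine function of $s$ and $M$ on both, the terms with $M$ cancel.

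\smallskip{\it Step 3: Legs inside $S_\Gamma$.} Along such a leg, the edges of unbounded length either cut off the distinguished cycle or break it. The main component of the special fiber thus has genus $g-1$ and passes through $\bw$.

If the cycle is cut off, the main component is a general curve of degree $\Delta$, and a subcurve of genus one is attached to it at one point. By Lemma \ref{ldef}(i), some monomial is a local coordinate at this point and is constant on the subcurve. It would map a piece of genus one of a nearby smooth curve onto a disc with degree one, which is impossible. So the cycle is broken, and there are two cases.

{\it (a) A contracted loop.} The fiber is one of the $m(\Gamma)$ curves of genus $g-1$ over $\Gamma$, with two points of the same image identified. Since $H^1(\omega)=0$, each such pair gives one point of $B$, where the smoothing parameter of the node is a local coordinate. The branches are transversal, so $\Res$ has a simple zero, while $\varphi$ is constant.

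The number of all such pairs on one curve is the number of interior lattice points of the Newton polygon minus $g-1$. A crossing of edges $e,e'$ accounts for $|v_e\wedge v_{e'}|$ of them, and these belong to case (II). By Pick's formula, the remaining pairs contribute
\begin{equation}\label{e3}
-\sum_VI_V-\sum_{e\text{ bounded}}(w_e-1),\qquad\text{where}\quad I_V=\frac{\mu_V-1}2-\sum_{e\ni V}\frac{w_e-1}2\ .
\end{equation}

{\it (b) A doubled segment running off along an end $[V,\infty)$ of slope $(0,w)$.} The main component has the degree $\Delta'$ in which this vector is split into $(0,w_1)$ and $(0,w_2)$. It satisfies $x(p')=x(p'')$ at the two new punctures, where a rational component is attached. Here $w\ge2$, so $\Delta'$ has at least five vectors and Lemma \ref{ldef}(iii) applies.

To count these curves, apply (\ref{ePL}) to $x(p')/x(p'')-1$ on the family of degree $\Delta'$ and genus $g-1$ through $\bw$. For this family $\Gamma$ is of type IV. The two ends can separate in two ways, with $\val(x(p')/x(p''))=\pm sw/(w_1w_2)$. In each of them, $s$ has total slope $m(\Gamma)aw_1w_2/w$, where $a=\mu_V/w$. Only the negative sign contributes, so the function has $a\,m(\Gamma)$ zeros over $\Gamma$. The special points among them are the $m(\Gamma)$ curves with $p'=p''$, and these zeros are simple by Lemma \ref{ldef}(i). There remain $(a-1)m(\Gamma)$ curves.

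Let $u_1,u_2$ be the smoothing parameters of the two nodes of such a fiber. For $y$ to deform, one needs $u_1^{w_1}=u_2^{w_2}$, up to a unit. The other conditions for $x,y$ to deform restrict on $u_1=u_2=0$ to the equations of the divisor in Lemma \ref{ldef}(iii), and are independent. So $B$ is locally the normalization of $u_1^{w_1}=u_2^{w_2}$. Summed over its branches, $\ord u_1=w_2$ and $\ord u_2=w_1$. The total slope of $\varphi$ is then $w_1w_2/w$. The expansion in the proof of Lemma \ref{lflat} shows that $\Res$ has leading term $c_1u_1+c_2u_2$. By Lemma \ref{ldef}(iii), $c_1c_2\ne0$ and there is no cancellation, so the total slope of $o$ is $\min\{w_1,w_2\}$. The difference is $-\min\{w_1,w_2\}^2/w$. As $p',p''$ are not ordered, the end contributes
\begin{equation}\label{e4}
-\frac{a-1}{2w}\sum_{j=1}^{w-1}\min\{j,w-j\}^2=-\frac{\mu_V-w}{24w}\cdot\begin{cases}w^2-1,&w\text{ odd},\\ w^2+2,&w\text{ even}.\end{cases}
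\end{equation}

\smallskip{\it Step 4: Summation.} Let $\mu=\mu_V$, let $w_1,w_2,w_3$ now be the weights at $V$, and let $b_i=\mu_i/\mu$ be the barycentric coordinates. The summand in (\ref{e1}) is $\frac\mu2\sum b_i(1-b_i)$. The quotient $G$ of $\Z^2$ by the sides of the dual triangle has order $\mu$, and $b_i\bmod1$ is a character of $G$ of order $\mu/w_i$. Hence $\sum_G\{b_i\}(1-\{b_i\})=(\mu^2-w_i^2)/(6\mu)$. The nonzero elements of $G$ are the interior points of the triangle, their negatives, and the interior points of its sides. The $i$-th side gives $\mu(w_i^2-1)/(6w_i)$. Thus
$$A_V=\sum_{i=1}^3\Big(\frac{\mu^2-w_i^2}{24}-\frac{\mu(w_i^2-1)}{12w_i}\Big).$$
The sum of (\ref{e1})--(\ref{e4}) is now (\ref{ec}), and Theorem \ref{tA} is proved. \proofend

\begin{remark}
An edge of weight $w$ with $\mu_V=\mu_{V'}=w$ contributes, together with its endpoints, $(w-1)(w-2)/3$. For $w\le5$ this is the weight $\theta(w)/w$ of \cite[Section 2.4]{GS}. For $w=6$ we get $\theta(6)=40$, whereas the formula in the arXiv version of \cite{GS} gives $36$. The difference is accounted for by the four polynomials $f=(x^3+c)^2\mp1$, $c^2=\pm2$.
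\end{remark}

\section{Enumeration of curves with two cusps}\label{sec3}

From now on curves may be disconnected, the genus is $1-\chi({\mathcal O}_C)$, and the ends are not labelled.

\subsection{Equivariant degrees}

For $k=0,1$, let $W=W^k_g(\Delta)$ be the closure of the family of curves of degree $\Delta$ and genus $g$ with $k$ cusps. It lies in the projective space of polynomials $\sum a_qx^{q_1}y^{q_2}$ with the corresponding Newton polygon, and has dimension $n=r+g-1-k$. Each connected component of a curve passes through its own share of $n$ general points. So the tropical limits are disjoint unions. Their multiplicity $\mt(\Gamma)$ is the product of $m\cdot c$ for the cuspidal component, if any, and $m$ for the other components. A straight line of weight one counts as $1$, and other components contained in a line are not allowed.

Choose $\xi\in\Q^2$ such that $\langle\xi,\cdot\rangle$ is injective on the lattice points of the polygon, and generic $\varepsilon_1,\dots,\varepsilon_n\in\Q^2$. Take the configuration
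$$\bx=\{M_i\xi+\varepsilon_i\}_{i=1}^n,\qquad0\ll L_0\ll M_1\ll L_1\ll\dots\ll M_n\ll L_n\ .$$
For $\Gamma$ through $\bx$, let $q_i(\Gamma)$ be the lattice point dual to the region of $\R^2\setminus h(\Gamma)$ that contains $L_i\xi$. The sequence $q_0,\dots,q_n$ plays the role of a lattice path.

Let $\zeta$ be the equivariant hyperplane class for the torus action, and $\chi(q)$ its restriction to the monomial $q$. Denote by $H_j$ the complete symmetric polynomial of degree $j$.

\begin{lemma}\label{leq}
The equivariant integral $E_j(W)=\int_W\zeta^{n+j}$ equals
\begin{equation}\label{eE}
E_j(W)=\sum_\Gamma\mt(\Gamma)\,H_j\big(\chi(q_0(\Gamma)),\dots,\chi(q_n(\Gamma))\big).
\end{equation}
\end{lemma}

{\bf Proof.} For an irreducible torus-invariant variety $U$, let $q(U)$ minimize $\langle\xi,q\rangle$ among the $q$ with $a_q\not\equiv0$ on $U$. The divisor $a_{q(U)}=0$ is invariant and has class $\zeta-\chi(q(U))$. Cutting repeatedly, we obtain chains $U_n\supset\dots\supset U_0$, where $U_n$ is a component of $W$ and $U_{i-1}$ is a component of this divisor on $U_i$. Then $E_j(W)$ is the sum of $H_j(\chi(q(U_0)),\dots,\chi(q(U_n)))$ over the chains, each weighted by the product of the multiplicities of its divisors.

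We choose the points by induction on $i$, so that for each $U_i$ the following holds. The polynomials of $U_i$ that vanish at the first $i$ points correspond, with multiplicities, to the chains below $U_i$, and for each $j\le i$ the monomial $q(U_j)$ alone has least valuation at $L_j\xi$.

As $M_i\to\infty$, the hyperplane section of $U_i$ given by the $i$-th point tends $t$-adically to $a_{q(U_i)}=0$. The limit meets the first $i-1$ hyperplanes in a finite scheme, since the points are general. So the solutions converge to those of the $U_{i-1}$, with multiplicities. The conditions at $L_0\xi,\dots,L_{i-1}\xi$ are open, hence hold for large $M_i$. By generality $a_{q(U_i)}\ne0$ on the solutions, so the condition at $L_i\xi$ holds for large $L_i$.

The correspondence theorems now give (\ref{eE}) for some sequences of arbitrarily fast growth. Its right-hand side depends only on the signs of finitely many affine forms in the $M_i,L_i$. So (\ref{eE}) holds for every sequence that grows fast enough. \proofend

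\subsection{Localization}

Let $\Theta$ be a list of nonzero vectors $(a,b)$ with $0\le a\le b$. Complete it to a degree $\Delta_d(\Theta)$ by $d$ vectors $(-1,-1)$ and the necessary numbers of vectors $(1,0)$ and $(0,1)$. If this is impossible, the family is empty. Theorem \ref{tA} applies to every part of $\Delta_d(\Theta)$ that has zero sum and spans $\R^2$. Indeed, such a part contains $(1,0)$, and either it contains $(-1,-1)$ twice or all its vectors are primitive.

Curves of degree $\Delta_d(\Theta)$ are plane curves of degree $d$ with prescribed branches along the flag $p=(0,0)\in\ell=\{y=0\}$. Put $\chi(i,j)=(d-i-j)t_0+it_1+jt_2$.

\begin{definition}\label{dbr}
For a homogeneous polynomial $Q(\alpha,\beta)$, set
$$\langle\Theta;Q\rangle^k_g=\sum_{\text{permutations of }t_0,t_1,t_2}\frac{Q(-t_0,t_2)\,E_{3-\deg Q}\big(W^k_g(\Delta_d(\Theta))\big)}{(t_1-t_0)(t_2-t_0)(t_2-t_1)}\ ,$$
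with $E_j$ given by (\ref{eE}). We omit $Q$ when $Q=1$. The number $\langle\ell,\Theta\rangle^k_g$ is defined in the same way for the polynomials $yF$, $F\in W^k_g(\Delta_{d-1}(\Theta))$; that is, each $q_i$ is shifted by $(0,1)$.
\end{definition}

On the flag variety, let $\alpha$ be the condition that $p$ lies on a given line, and $\beta$ the condition that $\ell$ contains a given point.

\begin{lemma}\label{lloc}
The number $\langle\Theta;Q\rangle^k_g$ counts the triples $(C,p,\ell)$, projectively equivalent to a member of $W$ with its flag, that satisfy the condition $Q$ and pass through $n+3-\deg Q$ general points. The same holds for $\langle\ell,\Theta\rangle^k_g$.
\end{lemma}

{\bf Proof.} Since $a\le b$, a general projective transformation fixing the flag preserves the orders $(a,b)$ of a branch. Thus $W$ is invariant under the stabilizer of the flag, and the triples form a locally trivial bundle over the flag variety with fiber $W$. Push $\zeta^{n+3-\deg Q}$ forward and apply the Bott residue formula \cite{EG}. At our flag, $\alpha=-t_0$, $\beta=t_2$, and the tangent weights are the factors of the denominator. \proofend

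We shall need the following general position principle. Let $f$ be the normalization of a reduced curve on $\PP^2$ or $\PP^1\times\PP^1$, and $Z$ the divisor of zeros of $df$. As in Lemma \ref{ldef}, the jets of $f$ along an effective divisor $D$ vary freely if
\begin{equation}\label{ejet}
\deg(D+Z)|_{C_i}<-K\cdot C_i\quad\text{for each component }C_i\ .
\end{equation}
We apply this to one further degeneration at a time. An ordinary cusp uses $3$ on the left-hand side, and contact of order $j$ uses $j$ on each branch. In the families below, the left-hand side is at most $13$. On the few components of small degree where (\ref{ejet}) could fail, the degeneration is excluded by B\'ezout's theorem and the genus formula, or is removed by translating a component. The one exception is that a line component is inflectional everywhere, and we treat it separately.

In particular, for $\Theta=\{(2,3)\}$ or $\{(2,2)\}$ and $k=1$, a general member of $W$ has an ordinary cusp at $p$, one more ordinary cusp, and nodes. Conversely, a general bicuspidal curve is of this form at either cusp. The line $\ell$ is the cuspidal tangent in the first case and is free in the second. Hence
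\begin{equation}\label{etwo}
2N_{d,g}(2)=\langle(2,3)\rangle^1_g=\langle(2,2);\beta\rangle^1_g\ .
\end{equation}

For bidegree $(d_1,d_2)$ on the quadric, let $\Delta$ consist of $(2,2)$ and of $d_2-2$, $d_2$, $d_1-2$, $d_1$ copies of $(1,0)$, $(-1,0)$, $(0,1)$, $(0,-1)$, respectively. Put $\chi(i,j)=(i-\frac{d_1}2)t_1+(j-\frac{d_2}2)t_2$. We localize the position of one cusp on $\PP^1\times\PP^1$. The four fixed points give the four sign changes of $E_2/(t_1t_2)$. So the number of bicuspidal curves of genus $g$ through $2d_1+2d_2+g-3$ general points is
\begin{equation}\label{equad}
2\cdot\Big(\text{the coefficient of }t_1t_2\text{ in }E_2\big(W^1_g(\Delta)\big)\Big).
\end{equation}

\section{Enumeration of curves with three cusps}\label{sec4}

Let $B$ now be the smooth completion of the family of triples $(C,p,z)$, where $C$ is a plane curve of degree $d$ and genus $g$ through $3d+g-4$ general points, with ordinary cusps $p,z$ and nodes.

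\begin{lemma}\label{lbd}
Each degenerate member of $B$ is reduced, is general in its equisingular family, and shows exactly one of the following changes:
\begin{itemize}
\item a node becomes a cusp, or nodes merge into a tacnode or a triple point;
\item one cusp becomes $A_4$ or $D_5$, or the two cusps merge into $E_6$;
\item the genus drops by one, and either a new node appears, or one cusp becomes $A_3$, or the two cusps merge into $A_5$.
\end{itemize}
Near it, $B$ is the corresponding one-parameter stratum of the versal deformation.
\end{lemma}

{\bf Proof.} The family is a union of products of families of irreducible curves, and only one factor degenerates at a time. Let this factor have degree $d'$, genus $g'$ and $k'\le2$ cusps. Its limit passes through $3d'+g'-2-k'$ general points. A nonreduced limit passes through at most $3d'+g'-5$ of them if it has several components, and at most $\frac32d'+g'-1$ otherwise. As $d'\ge3$ when $k'>0$, the limit is reduced.

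Let its genus be $g-e$. It then lies on a subvariety of codimension at most $3-e$ in the Severi variety. The two cusps force either two non-nodal points, or one point other than $A_1,A_2,A_3,D_4$. By (\ref{ejet}) this has codimension at least two (cf. \cite{DH}), so $e\le1$.

Let $e=0$. If the cusps stay at different points of the normalization, one more condition on the jets is allowed. It gives $A_4$, $D_5$, or a change in the nodes. If they merge, we get a branch of multiplicity three. This has codimension three, so it is $E_6$.

Let $e=1$. The codimension is then exactly two. The central fiber of the normalized family has one singular point, a node or an ordinary cusp. Let $j$ of the two cusps tend to it. If it is a cusp, its image is a branch with $\delta\ge j+1$. This has codimension at least $j+1$, and the other cusps add $2-j$, which is too much. So it is a node. For $j=0$ its branches are transversal. For $j=1$ they cannot be transversal, and codimension one leaves only $A_3$. For $j=2$, the pairs of branches of codimension at most two are $A_1,A_3,A_5,D_5$, and only $A_5$ deforms into two cusps.

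For all these singularities, the Tjurina ideal contains the conductor twisted by $-D$, for a divisor $D$ on the normalization. One may take $D=0$ for $A_1$, of degree $1,3,5$ for $A_2,A_4,E_6$, of degree $1$ on each branch of $A_3$ and $D_4$, $2$ on each branch of $A_5$, and $3+1$ for $D_5$. Thus $\deg D<3\deg C_i$ on each component, so the relevant $H^1$ vanishes and the linear system is versal. The last claim follows from the generality of the points. \proofend

{\bf(1) Three sections on $B$.} Write $\alpha$ and $\beta$ for the degrees on $B$ of the point $p$ and of its cuspidal tangent. By Lemma \ref{lloc}, they are $\langle(2,3);\alpha\rangle^1_g$ and $\langle(2,3);\beta\rangle^1_g$. Take affine coordinates centered at $p$, with $y=0$ the cuspidal tangent.

Near $p$ we have $y^2=Ix^3+\cdots$. The tangent and normal directions of this line at $p$ are line bundles of degrees $2\alpha-\beta$ and $\alpha+\beta$. So $I$ is a rational section of a bundle of degree $5\beta-4\alpha$.

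Let $D$ be the value at $p$ of the equation of the cuspidal tangent at $z$. By the symmetry between the cusps, it has degree $\alpha+\beta$.

The function $s=y/x$ has degree $d-2$ on the normalization of $C$. Besides $z$, it has $\rho=2d+2g-7$ critical points, which we call \emph{tangency points}. Put
$$J=\prod_{\text{tangency points}}x^3\frac{d^2y}{dx^2}=\prod_{\text{tangency points}}\frac{d^2s}{d(1/x)^2}\ .$$
Each factor transforms as an area under linear maps. A projective map that is the identity to first order at $p$ preserves $s$ and adds an affine function of $s$ to $1/x$, so it preserves each factor. Thus $J$ is a rational section of $(\Lambda^2T_p\PP^2)^{\otimes\rho}$, of degree $3\rho\alpha$.

\begin{lemma}\label{lord}
At a zero of $D$ with $p\ne z$ one has $\ord J=-\ord D$ and $\ord I=0$. The other zeros and poles of $J,D,I$ are as follows, where ``line'' means that a branch of the singular point is a line component.
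$$\begin{array}{l|rrr|l}
&J&D&I&\text{number of points of }B\\\hline
\text{inflectional tangent through }p&1&0&0&\langle(2,2),(0,3)\rangle^1_g\\
\text{third cusp}&-2&0&0&6N_{d,g}(3)\\
\text{new node}&-1&0&0&\big(\binom{d-1}2-g-1\big)\langle(2,3)\rangle^1_{g-1}\\
A_3\text{ at }z&-3&0&0&\text{the sum of the next two}\\
A_3\text{ at }p,\text{ no line}&6&0&1&\langle(1,2),(1,2)\rangle^1_{g-1}\\
A_3\text{ at }p,\text{ line}&0&0&1&\langle\ell,(1,2)\rangle^1_g\\
A_4\text{ at }p&6&0&2&\langle(2,4)\rangle^1_g\\
D_5\text{ at }p,\text{ no line}&3&0&0&\langle(2,2),(1,2)\rangle^1_g\\
A_5,\text{ no line}&9&2&3&\text{not needed}\\
A_5,\text{ line}&0&3&3&\langle\ell,(1,3)\rangle^0_g\\
E_6&7&4&-1&\langle(3,4)\rangle^0_g
\end{array}$$
\end{lemma}

{\bf Proof.} The last column follows from Lemmas \ref{lloc} and \ref{lbd} and from (\ref{ejet}). The line $\ell$ is the inflectional tangent in the first row, the tangent to the smooth branch for $D_5$, and the tangent at the singular point otherwise.

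Let $b$ be a local parameter on $B$. A factor of $J$ is a unit unless its tangency point tends to a flex, to a singular branch, to a smoothed point, to $p$, or to a line component through $p$. In each case, the Riemann--Hurwitz formula for $s$ on the limit curve tells how many tangency points do so. We list them all. The sign $\sim$ means equality up to a unit.

{\it Away from $p$.} A factor of $J$ is a unit times the curvature. By generality, $p$ does not lie on a tangent of the new singular point.
\begin{itemize}
\item At a flex, the model $(u,u^3-bu)$ has two tangency points with curvature $\sim b^{1/2}$.
\item At a third cusp, the model $(u^2,u^3-bu)$ has one, at $u\sim b$, with curvature $\sim b^{-2}$.
\item At a new node, the model $XY=b$ has two, with curvature $\sim b^{-1/2}$.
\item At $A_3$, the model $Y^2=X^3(X+b)$ has one, near $X=-b$, with curvature $\sim b^{-3}$.
\item At a zero of $D$, one tends to the cusp $(u^2,u^3)$, with $u\sim D$ and curvature $\sim1/u$.
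\end{itemize}

{\it At $p$, with no line.} Up to scaling, the versal coordinates are $X=x+\cdots$ and $Y=y-cx^2+\cdots$. By generality no smooth branch is inflectional, and $c\ne0$ for $A_4$. The order of $I$ is read off from each model.
\begin{itemize}
\item For $A_3$, $Y^2=X^3(X+b)$ and $s=cX+\sqrt{X(X+b)}+\cdots$ with $c\ne\pm1$. There are two tangency points, at the scale $x\sim b$, $y=O(b^2)$. Each gives $b^3$.
\item For $A_4$, $X=u^2$, $Y=u^3(u^2+b)$ and $s=bu+cu^2+\cdots$. There is one, at $u\sim b$. It gives $x^4s''/(x')^2\sim b^6$.
\item For $D_5$, the smooth branch is $x=b+c'y^2+\cdots$ with $c'\ne0$. There are two, at distance $\sim b^{1/2}$ from $p$. Each gives $b^{3/2}$.
\item For $A_5$, $Y^2=X^3(X+b)^3$. With $X=bu^2$ we have $s=b^2u+cbu^2+\cdots$. There is one, at $u\sim b$, and it gives $b^3u^6\sim b^9$. Also $D\sim cb^2$.
\item For $E_6$, to leading order $x'=u(u+b)$ and $y'=u^2(u+b)$. The zeros of $ds$ are $u=-b$, which is $z$, and $u=-2b$. The latter gives $b^7$, and $D\sim b^4$.
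\end{itemize}
In the last two models, $b\mapsto-b$ exchanges the cusps, so each such curve gives one point of $B$.

{\it At $p$, with a line.} For $D_5$ the line is a component of all nearby curves and carries no tangency points. For $A_3$ and $A_5$, the residual curve has genus $g$, and $s$ has degree $d-2$ on it. Of the $\rho+1$ critical points of $s$, one is $z$ for $A_3$, and one is the flex $p$ for $A_5$. The others are the limits of all $\rho$ tangency points, so $J$ is a unit. For $A_5$ we now have $c=O(b)$, and we rescale $x$ by $b$ and $y$ by $b^3$. On the rescaled limit the tangent at $z$ misses $p$, since otherwise a tangency point would tend to $z$. Hence $D\sim b^3$. \proofend

{\bf(2) Proof of Theorem \ref{tB}.} The statements on two cusps are (\ref{etwo}) and (\ref{equad}). For three cusps, consider the section $J^3D^3I^{-11}$. Its degree is
$$(9\rho+47)\alpha-52\beta=(18d+18g-16)\alpha-52\beta\ .$$
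Its orders along the rows of the table are
$$3,\ -6,\ -3,\ -9,\ 7,\ -11,\ -4,\ 9,\ 0,\ -24,\ 44,$$
and it has no other zeros or poles. Equating the degree with the sum of the orders gives the stated formula. \proofend

\section*{Appendix}

The following checks are not used in the proofs.

\subsection*{A1. Quartics with two cusps}
Take $d=4$, $g=1$, $\Theta=\{(2,2)\}$. Let $\xi$ order the monomials as $y^4,\dots,x^4,y^3,\dots,x^3,y^2,x^2$. The sequence $q_0,\dots,q_8$ omits two of these eleven monomials, and the total multiplicities are
$$\begin{array}{c|cccc}\text{omitted}&x^2y,\ xy^2&y^3,\ xy^2&x^4,\ xy^2&x^4,\ x^2y\\\hline\text{multiplicity}&12&24&12&12\end{array}$$
The first column is a trivalent curve with $m=18$ and $c=2/3$. The others come from four-valent vertices with $c=3/2$. Formula (\ref{etwo}) gives $2N_{4,1}(2)=1188$. The value $594$ agrees with Kazarian's polynomial \cite{Ka}.

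\subsection*{A2. Quartics with three cusps}
For $d=4$, $g=0$ we test the coefficients of Theorem \ref{tB} against values found by other means. There are $147$ quartics with an $E_6$ point, and $1395$ with $A_4+A_2$, by the orbit formula of \cite{AF}. The characteristic numbers of singular cubics give
$$\langle\ell,(1,2)\rangle^1_0=8\cdot3\cdot24+28\cdot60=2256,\qquad\langle\ell,(1,3)\rangle^0_0=3\cdot12+8\cdot54+28\cdot21=1056.$$
There are $56\cdot6+35\cdot15=861$ pairs of osculating conics through eight points. The divisors of $D$ and $I$ then give $\alpha=1860$ and $\beta=3618$. The other terms vanish, so
$$36N_{4,0}(3)=52\cdot3618-56\cdot1860-4\cdot1395+44\cdot147-20\cdot2256-24\cdot1056=14400.$$
This recovers the known number $400$ of tricuspidal quartics \cite{AF}.

\begin{thebibliography}{99}
\bibitem{AF} P. Aluffi, C. Faber, Linear orbits of arbitrary plane curves, {\it Michigan Math. J.} 48 (2000).
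\bibitem{ACG} E. Arbarello, M. Cornalba, P. Griffiths, {\it Geometry of Algebraic Curves II}, Springer, 2011.
\bibitem{BDMP} I. Biswas, S. D'Mello, R. Mukherjee, V. Pingali, Rational cuspidal curves on del-Pezzo surfaces, arXiv:1509.06300.
\bibitem{CH} L. Caporaso, J. Harris, Counting plane curves of any genus, {\it Invent. Math.} 131 (1998).
\bibitem{CDM} A. Cela, E. Dawson, H. Markwig, Tropically counting planar elliptic curves with fixed skeleton, arXiv:2612.22717.
\bibitem{CHT} K. Christ, X. He, I. Tyomkin, On the Severi problem in arbitrary characteristic, arXiv:2005.04134.
\bibitem{DH} S. Diaz, J. Harris, Geometry of the Severi variety, {\it Trans. Amer. Math. Soc.} 309 (1988).
\bibitem{EG} D. Edidin, W. Graham, Localization in equivariant intersection theory and the Bott residue formula, {\it Amer. J. Math.} 120 (1998).
\bibitem{GS} Y. Ganor, E. Shustin, Enumeration of unicuspidal curves of any degree and genus on toric surfaces, arXiv:1807.11443.
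\bibitem{Ka} M. Kazarian, Multisingularities, cobordisms, and enumerative geometry, {\it Russian Math. Surveys} 58 (2003).
\bibitem{KM} M. Kerber, H. Markwig, Counting tropical elliptic plane curves with fixed $j$-invariant, {\it Comment. Math. Helv.} 84 (2009).
\bibitem{Ke} D. Kerner, On the enumeration of complex plane curves with two singular points, {\it Int. Math. Res. Not.} (2010).
\bibitem{Kn} A. Knutson, A compactly supported formula for equivariant localization, and simplicial complexes of Bia\l ynicki-Birula decompositions, arXiv:0801.4092.
\bibitem{Ko} J. Kock, Characteristic numbers of rational curves with cusp or prescribed triple contact, {\it Math. Scand.} 92 (2003).
\bibitem{M} G. Mikhalkin, Enumerative tropical algebraic geometry in $\R^2$, {\it J. Amer. Math. Soc.} 18 (2005).
\bibitem{NS} T. Nishinou, B. Siebert, Toric degenerations of toric varieties and tropical curves, {\it Duke Math. J.} 135 (2006).
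\bibitem{P} R. Pandharipande, Intersections of $\Q$-divisors on Kontsevich's moduli space $\overline M_{0,n}(\PP^r,d)$ and enumerative geometry, {\it Trans. Amer. Math. Soc.} 351 (1999).
\bibitem{R} Z. Ran, Bend, break and count II: elliptics, cuspidals, linear genera, arXiv:alg-geom/9708013.
\bibitem{Ty} I. Tyomkin, Tropical geometry and correspondence theorems via toric stacks, {\it Math. Ann.} 353 (2012).
\bibitem{Va} R. Vakil, Enumerative geometry of plane curves of low genus, preprint, 1998.
\end{thebibliography}

\end{document}
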